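\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Spectral Flow and Scalar Curvature Rigidity of Convex Hypersurfaces in Curved Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Su and Wang extended Llarull's rigidity theorem to odd-dimensional strictly convex hypersurfaces of Euclidean space. We remove the assumption that the ambient space is flat. The theorem holds for a closed hypersurface of odd dimension $n\geqslant3$ in an arbitrary Riemannian manifold, provided that the products of pairs of principal curvatures exceed $2+\frac1{n-1}$ times a bound for the ambient curvature operator. It also holds for all convex hypersurfaces of the sphere, for strictly horospherically convex hypersurfaces of hyperbolic space, and for conformally flat metrics with positive Schouten tensor. The proofs use the spectral flow along a path from the Levi-Civita connection to a flat connection.
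\end{abstract}

\section{Introduction}
Through the Lichnerowicz formula, every twisted harmonic spinor gives an upper bound for scalar curvature. Llarull \cite{Ll} obtained the sharp bound for the round sphere in this way. Goette and Semmelmann \cite{GS} extended it to manifolds with nonnegative curvature operator and nonzero Euler characteristic. The last condition excludes all odd dimensions.

Throughout the paper, $(X,g_0)$ is a closed connected oriented Riemannian manifold of \emph{odd} dimension $n\geqslant3$, with curvature operator $\cR$ and scalar curvature $k^{TX}$. A smooth map $f$ is $(1,\Lambda^2)$-contracting if $|f^*\omega|\leqslant|\omega|$ for all $2$-forms $\omega$. We call a closed connected oriented Riemannian manifold $Z$ \emph{area-rigid} if the following holds. Whenever $M$ is a closed connected spin Riemannian manifold of the same dimension and $f:M\to Z$ is a $(1,\Lambda^2)$-contracting map of nonzero degree with $k^{TM}\geqslant k^{TZ}\circ f$, the map $f$ is a Riemannian covering. For simply connected $Z$ this says that $f$ is an isometry.

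\begin{thm}[Li--Su--Wang \cite{LSW}]\label{LSW}
If $X$ is a strictly convex hypersurface of $\R^{n+1}$, then $X$ is area-rigid.
\end{thm}

This spectral flow result (see also \cite{BZ}) has since been extended to products of such hypersurfaces by Lockman--Zeidler \cite{LZ} and Frenck--Schick--Sch\"onlinner \cite{FSS}. Cecchini--Lockman--Tony--Zeidler \cite{CLTZ} treated all compact symmetric spaces. When $n\equiv1\pmod4$, a mod $2$ index compares two metrics on one manifold with nonzero Kervaire semicharacteristic \cite{GS,Li}, but that argument is not available for $n\equiv3\pmod 4$. The authors of \cite{FSS} point to the need for a Euclidean embedding in odd dimensions as the first open question left by their work. Our first theorem allows any ambient manifold.

\begin{thm}\label{ambient}
Let $X$ be isometrically immersed as a hypersurface in a Riemannian manifold $W$. Assume that, along $X$, the eigenvalues of the curvature operator of $W$ lie in $[-\sigma,\sigma]$. If the principal curvatures satisfy
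\begin{equation}\label{threshold}
\lambda_i\lambda_j>\Big(2+\frac1{n-1}\Big)\sigma\qquad\text{for all }i\neq j,
\end{equation}
then $X$ is area-rigid.
\end{thm}

The case $\sigma=0$ contains Theorem \ref{LSW}. The manifold $W$ need not be complete, $X$ need not bound, and there is no upper bound on the principal curvatures or on the derivatives of the curvature. The underlying statement is intrinsic. For a symmetric endomorphism field $B$ of $TX$, the number
\[
\sigma(B)=\max_{\omega\in\Lambda^2TX,\ |\omega|=1}\Big(|(\cR-\Lambda^2B)\omega|^2+|\dd^\nabla B(\omega)|^2\Big)^{1/2}
\]
measures how far $B$ is from solving the Euclidean Gauss and Codazzi equations.

\begin{thm}\label{intrinsic}
If $\cR>\frac n{n-1}\sigma(B)$ for some $B$, then $X$ is area-rigid.
\end{thm}

For example, if $\delta\leqslant\cR\leqslant1$ with $\delta>\frac n{3n-2}$, one can take $B=\sqrt{(1+\delta)/2}\;\Id$. The same proof gives a result that assumes no positive lower bound for $\cR$.

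\begin{thm}\label{ricci}
If $0\leqslant\cR\leqslant1$ and $\Ric\geqslant\frac{2n+1}4$, then $X$ is area-rigid.
\end{thm}

In space forms, a second construction replaces \eqref{threshold} by the natural notions of convexity.

\begin{thm}\label{forms}
$X$ is area-rigid in each of the following cases.
\begin{enumerate}
\item[(i)] $X$ is a hypersurface of the unit sphere $\Sp^{n+1}$ with all $\lambda_i\geqslant0$.
\item[(ii)] $X$ is a hypersurface of the hyperbolic space $\mathbb H^{n+1}$ with all $\lambda_i\geqslant1$, and at each point at least two of the $\lambda_i$ exceed $1$.
\item[(iii)] $X$ is locally conformally flat, and its Schouten tensor is nonnegative and has rank at least two at each point.
\end{enumerate}
\end{thm}

All these manifolds can serve as factors in a product theorem of the kind proved in \cite{FSS,LZ}.

\begin{thm}\label{products}
Let $X_1,\dots,X_m$ $(m\geqslant1)$ each satisfy the hypotheses of one of Theorems \ref{ambient}--\ref{forms}. Let $Y$ be a point, or a closed connected spin manifold with nonnegative curvature operator, positive Ricci curvature and $\chi(Y)\neq0$. Then $Y\times X_1\times\dots\times X_m$ is area-rigid.
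\end{thm}

One would like to know that \emph{every} $X$ with $\cR>0$ is area-rigid. This is equivalent to Theorem \ref{ambient} with the constant $2+\frac1{n-1}$ replaced by $1$. Indeed, $\lambda_i\lambda_j>\sigma$ implies $\cR>0$ by the Gauss equation. Conversely, if $\cR>0$ and $\lambda^2$ is the largest eigenvalue of $\cR$ over $X$, then the slice $r=0$ of the metric $\dd r^2+(1+\lambda r)^2g_0$ satisfies $\lambda_i\lambda_j=\lambda^2>\sigma$. We neither prove nor disprove this optimal statement.

The spectral flow scheme is that of \cite{LSW}, and the estimate for nonnegative curvature operators is that of \cite{GS}. Almost flat connections on $TX\oplus\R$ go back to Ruh \cite{Ru}, and the idea of flattening them by the Yang--Mills heat flow is due to Min-Oo and Ruh \cite{MR}. Families of maps into $\Sp^{n+1}$ were used to produce twisting bundles in \cite{FSS}. The link between cases (ii) and (iii) through the light cone is well known; see \cite{EGM}.

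Section 2 introduces a seminorm that controls the twisting curvature. Section 3 reduces area-rigidity to the existence of a path of connections along which this seminorm stays below $k^{TX}$. Such paths are constructed in Section 4 for Theorems \ref{ambient}--\ref{ricci} and in Section 5 for Theorem \ref{forms}. Section 6 treats products.

\section{Algebraic preliminaries}

\subsection{The exterior algebra}
Let $U$ be a Euclidean space with orthonormal basis $\{e_i\}$. The $2$-vectors $e_i\wedge e_j$, $i<j$, form an orthonormal basis of $\Lambda^2U$. We write $\{\omega_\alpha\}$ for an orthonormal basis of $\Lambda^2U$, and take it to be of this form unless stated otherwise. We identify $\Lambda^2U$ with $\mathfrak{so}(U)$ by
\[
(u\wedge v)w=\ip{v,w}u-\ip{u,w}v .
\]
Then the unit sphere has $\cR=\Id$, and in general $k^{TX}=2\tr\cR$. For a linear map, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm. For endomorphisms $P,Q$ of $U$ we put
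\[
(P\wedge Q)(u\wedge v)=\tfrac12(Pu\wedge Qv+Qu\wedge Pv).
\]
An \emph{algebraic curvature operator} is a symmetric endomorphism $\mathcal P$ of $\Lambda^2U$ that satisfies the Bianchi identity $\sum_\alpha\omega_\alpha\wedge\mathcal P\omega_\alpha=0$. Examples are $\cR$, $\Id$, and $P\wedge P$ for symmetric $P$.

The curvature term $\cW_p$ in the Weitzenb\"ock formula for $p$-forms on $X$ is given by
\[
\ip{\cW_p\eta,\eta}=\sum_{i,j}\Ric_{ij}\ip{\iota_{e_i}\eta,\iota_{e_j}\eta}-2\sum_{\alpha,\beta}\ip{\cR\omega_\alpha,\omega_\beta}\ip{\iota_{\omega_\alpha}\eta,\iota_{\omega_\beta}\eta}.
\]
We need two lower bounds:
\begin{align}
\cR\geqslant\kappa&\ \Longrightarrow\ \cW_p\geqslant p(n-p)\kappa,\label{GM}\\
\cR\leqslant1,\ \Ric\geqslant\rho&\ \Longrightarrow\ \cW_p\geqslant p(\rho-p+1).\label{Wric}
\end{align}
The first is due to Gallot and Meyer \cite{GM}. The second follows from $\sum_i|\iota_{e_i}\eta|^2=p|\eta|^2$ and $\sum_\alpha|\iota_{\omega_\alpha}\eta|^2=\binom p2|\eta|^2$.

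\subsection{The space of spinors}
Clifford multiplication satisfies $c(u)^2=-|u|^2$. A $2$-vector $a$ acts as a skew-adjoint operator $c(a)$, and the corresponding element of the orthogonal Lie algebra acts on spinors by $-\frac12c(a)$. Since $c(a)^2=c(a\wedge a)-|a|^2$, we have
\begin{equation}\label{squares}
\sum_\alpha|c(a_\alpha)\psi|^2=\sum_\alpha|a_\alpha|^2|\psi|^2\qquad\text{whenever }\sum_\alpha a_\alpha\wedge a_\alpha=0 .
\end{equation}
In particular $\|c(a)\|=|a|$ if $a$ is decomposable.

Let $\dim U=n$, let $V=U\oplus\R\nu$ with $\nu$ a unit vector, and denote by $\bar c$ the Clifford action on the full spinor space of $V$. Consider a linear map $F:\Lambda^2U\to\Lambda^2V$, and a linear map $T:U'\to U$ from any Euclidean space, with $\|\Lambda^2T\|\leqslant1$. We write $T^*$ also for the adjoint of $\Lambda^2T$. On the tensor product of the spinor spaces of $U'$ and $V$, define the self-adjoint operator
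\[
\cK(F,T)=2\sum_\alpha c(T^*\omega_\alpha)\otimes\bar c(F\omega_\alpha),
\]
and put
\[
N(F)=\sup_{T}\|\cK(F,T)\| .
\]
Then $N$ is a seminorm. It does not change when an isometry of $V$ is applied to the values of $F$.

\begin{lem}\label{N}
\begin{enumerate}
\item[(i)] If each $F(e_i\wedge e_j)$ is a sum of decomposable $2$-vectors whose lengths add up to at most $m_{ij}$, then $N(F)\leqslant2\sum_{i<j}m_{ij}$.
\item[(ii)] If $\mathcal P\geqslant0$ is an algebraic curvature operator, then
\[
\|\cK(\mathcal P,T)\|\leqslant\tr\mathcal P+\tr\big(\mathcal P\,\Lambda^2(TT^*)\big)\leqslant2\tr\mathcal P .
\]
\item[(iii)] Write $F=F^\top+C$, with $F^\top$ valued in $\Lambda^2U$ and $C$ valued in $U\wedge\nu$. Then
\[
N(F^\top+tC)\leqslant\big(n(n-1)+nt^2\big)\|F\|\qquad(t\in\R).
\]
In particular $N(F)\leqslant n^2\|F\|$.
\item[(iv)] If $C$ is valued in $U\wedge\nu$ and $\sum_\alpha\omega_\alpha\wedge C\omega_\alpha=0$, then for $\kappa>0$,
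\[
N(\kappa\,\Id+C)\leqslant n(n-1)\kappa+n\|C\|^2/\kappa .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Each $T^*(e_i\wedge e_j)$ is decomposable and has length at most one. This gives (i). By the Cauchy--Schwarz inequality it also gives, for a unit spinor $\psi$,
\begin{equation}\label{CS}
|\ip{\cK(F,T)\psi,\psi}|\leqslant2\binom n2^{1/2}\Big(\sum_\alpha|\bar c(F\omega_\alpha)\psi|^2\Big)^{1/2}.
\end{equation}

Part (ii) is the estimate of \cite{GS}. Take for $\{\omega_\alpha\}$ an eigenbasis of $\mathcal P$ with eigenvalues $r_\alpha$. Put $b_\alpha=\sqrt{r_\alpha}\,\omega_\alpha$ and $a_\alpha=T^*b_\alpha$. By the Bianchi identity, \eqref{squares} applies to both families. Hence
\[
|\ip{\cK(\mathcal P,T)\psi,\psi}|\leqslant\sum_\alpha\big(|c(a_\alpha)\psi|^2+|\bar c(b_\alpha)\psi|^2\big)=\sum_\alpha r_\alpha\big(|T^*\omega_\alpha|^2+1\big).
\]

For (iii), let $\Pi$ be the identity on $\Lambda^2U$ and multiplication by $t$ on $U\wedge\nu$. Let $\Psi$ be the real linear map $\xi\mapsto\bar c(\xi)\psi$. For $F^\top+tC=\Pi F$, the sum in \eqref{CS} equals
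\[
|\Psi\Pi F|^2\leqslant|\Psi\Pi|^2\|F\|^2=\Big(\binom n2+nt^2\Big)\|F\|^2 .
\]
Now use $2\sqrt{x(x+y)}\leqslant2x+y$.

For (iv), the $2$-vectors $b_\alpha=\kappa\omega_\alpha+C\omega_\alpha$ satisfy $\sum b_\alpha\wedge b_\alpha=2\kappa\sum\omega_\alpha\wedge C\omega_\alpha=0$. By \eqref{squares}, the sum in \eqref{CS} equals $\binom n2\kappa^2+|C|^2$. Since $C$ has rank at most $n$, we have $|C|^2\leqslant n\|C\|^2$, and we conclude as in (iii).
\end{proof}

\subsection{A vector bundle over $X$}
From now on, $V$ is the bundle $TX\oplus\R\nu$, and $\nabla^0$ is the Levi-Civita connection extended so that $\nu$ is parallel. The curvature of a metric connection on $V$ is a bundle map $F:\Lambda^2TX\to\Lambda^2V$, so $N(F)$ is a function on $X$.

A symmetric endomorphism field $B$ defines the connection $\nabla^B_u=\nabla^0_u+Bu\wedge\nu$. Its curvature is
\begin{equation}\label{FB}
F^B=\cR-B\wedge B+C_B,\qquad C_B(u\wedge v)=\big((\nabla_uB)v-(\nabla_vB)u\big)\wedge\nu .
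\end{equation}
Thus $\sigma(B)=\max_X\|F^B\|$. Since each $\nabla_uB$ is symmetric,
\begin{equation}\label{bianchi}
\sum_\alpha\omega_\alpha\wedge C_B\omega_\alpha=\sum_{i,j}e_i\wedge e_j\wedge(\nabla_{e_i}B)e_j\wedge\nu=0 .
\end{equation}

\begin{defi}
Let $X$ be simply connected. A \emph{descending path} is a family $\{\nabla_t:t\in[0,1]\}$ of metric connections on $V$, continuous in the $C^\infty$ topology, such that $\nabla_0=\nabla^0$, the connection $\nabla_1$ is flat, and the curvatures satisfy
\[
N(F_t)<k^{TX}\quad\text{on }X\qquad\text{for all }t\in(0,1].
\]
In an oriented orthonormal $\nabla_1$-parallel frame, the section $\nu$ becomes a map $G:X\to\Sp^n$. The \emph{degree} of the path is $\deg(G)$.
\end{defi}

\section{A criterion for rigidity in odd dimensions}
In this section we prove the following statement, and then give a way to verify its condition on the degree.

\begin{thm}\label{criterion}
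Assume that $\cR\geqslant0$ and $0<2\Ric<k^{TX}$. If the universal cover of $X$ carries a descending path of nonzero degree, then $X$ is area-rigid.
\end{thm}

Let $f:M\to X$ be as in the definition of area-rigidity. The universal cover of $X$ is compact by Myers' theorem. The map $f$ lifts to a map of nonzero degree from a finite connected cover of $M$, and it suffices to show that the lift is a local isometry. So we assume that $X$ is simply connected.

\subsection{A family of Dirac operators}
Let $r$ be the reflection of $V$ that fixes $TX$ and sends $\nu$ to $-\nu$. It preserves $\nabla^0$, so we can extend the path to $[-1,1]$ by $\nabla_{-t}=r\circ\nabla_t\circ r$. Then $N(F_{-t})=N(F_t)$.

The flat connection $\nabla_1$ trivializes $V$. Let $E$ be the corresponding trivial bundle of positive half-spinors. Each $\nabla_t$ induces a unitary connection on $E$, and hence a twisted Dirac operator $D_t$ on $S(TM)\otimes f^*E$. If $\nabla^{S\otimes E}_t$ is the tensor product connection, the Lichnerowicz formula \cite[Theorem II.8.17]{LM} reads
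\begin{equation}\label{lich}
\|D_t\psi\|_{L^2}^2=\|\nabla^{S\otimes E}_t\psi\|_{L^2}^2+\frac14\int_M\ip{\big(k^{TM}-\cK(F_t,\dd f)\big)\psi,\psi}.
\end{equation}

\subsection{Spectral flow of the family}
\begin{prop}\label{sf}
The operator $D_t$ is invertible for $t\neq0$, and
\[
\mathrm{sf}\{D_t:t\in[-1,1]\}=\pm\deg(G)\deg(f).
\]
\end{prop}

\begin{proof}
For $t\ne0$ we have $\|\cK(F_t,\dd f)\|<k^{TX}\circ f\leqslant k^{TM}$, so \eqref{lich} gives invertibility.

In our trivialization, $\nabla_1=\dd$ and $r$ is the reflection along $G$. On $E$, therefore,
\[
\nabla_{-1}=\bar c(G)^{-1}\circ\dd\circ\bar c(G)=(g\circ G)^{-1}\circ\dd\circ(g\circ G),
\]
where $g(x)=\bar c(e_{n+1})\bar c(x)$ for $x\in\Sp^n$. The space of unitary connections is affine, so the spectral flow depends only on the two endpoints. We now use Getzler's formula \cite[Theorem 2.8]{Ge}, as evaluated in \cite[Section 3.2]{LSW}. It says that, for any smooth map $h:M\to\Sp^n$, the spectral flow of the Dirac operators twisted by $\dd+s\,h^*(g^{-1}\dd g)$, $s\in[0,1]$, is $\pm\deg(h)$. Take $h=G\circ f$.
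\end{proof}

\subsection{Rigidity}
The equality case is handled by the following lemma from \cite{GS}, in which the dimension is arbitrary.

\begin{lem}\label{rigid}
Let $\cR\geqslant0$ be an algebraic curvature operator on $U$ with $0<2\Ric<2\tr\cR$. Let $T:U'\to U$ be linear, with $\dim U'=\dim U$ and $\|\Lambda^2T\|\leqslant1$. If
\begin{equation}\label{equality}
\tr\big(\cR\,\Lambda^2(TT^*)\big)=\tr\cR,
\end{equation}
then $T$ is an isometry.
\end{lem}

\begin{proof}
Choose an orthonormal basis with $TT^*e_i=\mu_i^2e_i$ and $\mu_i\geqslant0$. Let $K_{ij}\geqslant0$ be the sectional curvatures in this basis. We have $\mu_i\mu_j\leqslant1$ for $i\ne j$, so \eqref{equality} gives $\mu_i\mu_j=1$ whenever $K_{ij}>0$.

Fix $l$. Since $\Ric_{ll}<\tr\cR$, there are $i,j\neq l$ with $K_{ij}>0$. Hence $\mu_l^2=(\mu_l\mu_i)(\mu_l\mu_j)\leqslant1$. Since $\Ric_{ll}>0$, there is also an index $j$ with $\mu_l\mu_j=1$. As all singular values are at most one, $\mu_l=1$.
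\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Proposition \ref{sf}, there is a nonzero $\psi\in\ker D_0$. We have $F_0=\cR$. By Lemma \ref{N}(ii), the integrand in \eqref{lich} is at least
\[
\big(\tr\cR-\tr(\cR\,\Lambda^2(\dd f\,\dd f^*))\big)|\psi|^2\geqslant0 .
\]
Thus $\psi$ is parallel and vanishes nowhere, and \eqref{equality} holds for $T=\dd f$ at every point. By Lemma \ref{rigid}, $f$ is a local isometry. Since $M$ is closed, it is a Riemannian covering.
\end{proof}

\subsection{The degree of a descending path}
\begin{prop}\label{degree}
Let $X$ be a simply connected real homology sphere. Suppose that a descending path satisfies $\nabla_t=\nabla^{tB}$ for small $t$, where $\tr B$ vanishes nowhere. Then its degree is $\pm1$.
\end{prop}

\begin{proof}
Since $V$ is trivial, $X$ is spin. We apply Proposition \ref{sf} to the identity map of $X$, and compute the spectral flow again from the crossing at $t=0$.

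With the connection $\nabla^0$, the bundle $S(TX)\otimes E$ is the bundle of complex even forms, and $D_0^2$ is the Hodge Laplacian. Hence $\ker D_0$ is spanned by the unit section $\psi$ that corresponds to the constant function $1$. At each point, $\psi$ is invariant under the diagonal action of $\mathrm{Spin}(n)$. That is,
\[
\big(c(e_i)c(e_j)\otimes1+1\otimes\bar c(e_i)\bar c(e_j)\big)\psi=0\qquad(i\ne j).
\]
The operators $A_i=c(e_i)\otimes\bar c(e_i)\bar c(\nu)$ are commuting involutions, and the last equation gives $A_iA_j\psi=\psi$. The product $A_1\cdots A_n$ is, up to sign, the tensor product of the two volume elements, so it is a scalar $\varepsilon=\pm1$. As $n$ is odd, $A_i\psi=\varepsilon\psi$ for all $i$. The sign $\varepsilon$ does not depend on the point or on the orthonormal basis.

For small $|t|$ we have $D_t=D_0+t\dot D$, with
\[
\dot D=-\tfrac12\sum_ic(e_i)\otimes\bar c(Be_i)\bar c(\nu).
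\]
In an eigenbasis of $B$ we find $\dot D\psi=-\frac\varepsilon2(\tr B)\psi$. So the simple eigenvalue $0$ of $D_0$ has nonzero derivative in $t$. There is no other crossing, and therefore the spectral flow is $\pm1$.
\end{proof}

\section{Proof of Theorems \ref{ambient}--\ref{ricci}: hypersurfaces in Riemannian manifolds}
The path has two parts. We first follow the segment from $\nabla^0$ to $\nabla^B$. We then flatten $\nabla^B$ by the Yang--Mills heat flow, keeping the metric of $X$ fixed.

\subsection{The segment}
\begin{prop}\label{segment}
Suppose that constants $\kappa,\sigma\geqslant0$ satisfy $\cR\geqslant\kappa$, $\|F^B\|\leqslant\sigma$ and $\|C_B\|^2\leqslant\kappa\sigma$ on $X$. Then
\[
N(F^{tB})\leqslant(1-t^2)k^{TX}+t^2n^2\sigma\qquad\text{for }t\in[0,1].
\]
\end{prop}

\begin{proof}
Write $F^B=F^\top+C$ with $C=C_B$. By \eqref{FB},
\[
F^{tB}=(1-t^2)(\cR+tC)+t^2(F^\top+tC).
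\]
If $\kappa>0$, split $\cR+tC=(\cR-\kappa\,\Id)+(\kappa\,\Id+tC)$. Lemma \ref{N}(ii),(iv) and \eqref{bianchi} then give
\[
N(\cR+tC)\leqslant k^{TX}+nt^2\sigma .
\]
If $\kappa=0$, then $C=0$ and the same inequality holds by Lemma \ref{N}(ii). Together with Lemma \ref{N}(iii), we obtain
\[
N(F^{tB})\leqslant(1-t^2)k^{TX}+t^2\sigma\big(n(1-t^2)+n(n-1)+nt^2\big).
\]
The last bracket equals $n^2$.
\end{proof}

\subsection{The heat flow}
Put $\gamma_n=2\sqrt{(n-1)(n-2)}$.

\begin{prop}\label{heat}
Let $\nabla$ be a metric connection on $V$ with $\|F\|\leqslant\sigma$, and assume that $\cW_2>\gamma_n\sigma$ on $X$. Then $\nabla$ is joined to a flat connection by a path of metric connections, continuous in the $C^\infty$ topology, along which $\|F\|\leqslant\sigma$.
\end{prop}

\begin{proof}
On a closed manifold, the flow $\partial_s\nabla=-(\dd^\nabla)^*F$ has a smooth solution for a short time from any smooth initial connection (see \cite[Section 6.3]{DK}; the gauge-fixing argument given there works in every dimension). Let $[0,s_*)$ be a maximal interval of existence. By the Bianchi identity and the Weitzenb\"ock formula \cite[Theorem 3.10]{BL},
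\begin{equation}\label{evol}
\partial_sF=-\nabla^*\nabla F-F\circ\cW_2-\mathcal Q,\qquad
\mathcal Q(u\wedge v)=2\sum_j\big[F(e_j\wedge u),F(e_j\wedge v)\big].
\end{equation}
Evaluation on $\omega=e_k\wedge e_l$ shows that
\[
\mathcal Q(\omega)=-\sum_\alpha\big[F\omega_\alpha,F[\omega,\omega_\alpha]\big].
\]
On $\mathfrak{so}(m)$ one has $|\ad_\xi|^2=2(m-2)|\xi|^2$. Hence, for unit vectors $\omega\in\Lambda^2TX$ and $\xi\in\Lambda^2V$,
\begin{equation}\label{Q}
|\ip{\mathcal Q(\omega),\xi}|=\Big|\sum_\alpha\ip{\ad_\xi F\omega_\alpha,F\ad_\omega\omega_\alpha}\Big|\leqslant|\ad_\xi|\,|\ad_\omega|\,\|F\|^2=\gamma_n\|F\|^2 .
\end{equation}

Choose $\epsilon>0$ with $\cW_2\geqslant\gamma_n\sigma+\epsilon$. Let $\varphi(s)=\max_X\|F\|$; this is the maximum of $\ip{F\omega,\xi}$ over all points and all unit $\omega,\xi$. At a maximizer we have $F^*\xi=\varphi\,\omega$, so
\[
\ip{F\cW_2\omega,\xi}=\varphi\ip{\cW_2\omega,\omega}\geqslant(\gamma_n\sigma+\epsilon)\varphi .
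\]
Extending $\omega$ and $\xi$ by radial parallel transport shows that $\ip{(\nabla^*\nabla F)\omega,\xi}\geqslant0$ there. The function $\varphi$ is locally Lipschitz, and by \eqref{evol} and \eqref{Q} it satisfies
\[
\varphi'\leqslant-(\gamma_n\sigma+\epsilon)\varphi+\gamma_n\varphi^2
\]
almost everywhere. Since $\varphi(0)\leqslant\sigma$, we get $\varphi(s)\leqslant\sigma e^{-\epsilon s}$.

Next we show that all derivatives decay at the same rate. Differentiating \eqref{evol} gives
\[
(\partial_s+\nabla^*\nabla)|\nabla^jF|^2\leqslant-2|\nabla^{j+1}F|^2+c_j|\nabla^jF|\sum_{i=0}^j|\nabla^iF|\big(1+|\nabla^{j-i}F|\big),
\]
where $c_j$ depends only on $X$ and $j$. Suppose that $|\nabla^iF|=O(e^{-\epsilon s})$ for $i<j$. For a large constant $A$, the function $u=|\nabla^jF|^2+A|\nabla^{j-1}F|^2$ then satisfies
\[
(\partial_s+\nabla^*\nabla)u\leqslant-3\epsilon u+O(e^{-2\epsilon s}).
\]
The maximum principle gives $|\nabla^jF|=O(e^{-\epsilon s})$.

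Thus $\partial_s\nabla$ and all its covariant derivatives are $O(e^{-\epsilon s})$. By induction on the order, the same holds for derivatives taken with a fixed connection. Hence the connections converge in $C^\infty$ as $s\to s_*$. If $s_*$ were finite, the flow could be restarted from the limit. So $s_*=\infty$, and the limit is flat.
\end{proof}

\subsection{Conclusion of the proofs}
Let $X$ be simply connected. Suppose that the hypotheses of Proposition \ref{segment} hold, together with
\begin{equation}\label{two}
k^{TX}>n^2\sigma,\qquad\cW_2>\gamma_n\sigma .
\end{equation}
Then the segment followed by the heat flow is, after reparametrization, a descending path. Indeed, the first part is controlled by Proposition \ref{segment}. On the second part, $N(F)\leqslant n^2\sigma<k^{TX}$ by Proposition \ref{heat} and Lemma \ref{N}(iii).

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Put $\sigma=\sigma(B)$, and let $\kappa>\frac n{n-1}\sigma$ be the smallest eigenvalue of $\cR$ over $X$. We work on the universal cover. Then $\|C_B\|^2\leqslant\sigma^2\leqslant\kappa\sigma$ and $k^{TX}\geqslant n(n-1)\kappa>n^2\sigma$. By \eqref{GM},
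\[
\cW_2\geqslant2(n-2)\kappa>\frac{2n(n-2)}{n-1}\,\sigma\geqslant\gamma_n\sigma ,
\]
where the last step uses $n^2(n-2)>(n-1)^3$ for $n\geqslant3$. So \eqref{two} holds, and there is a descending path.

By \eqref{GM} and the Bochner argument, $X$ is a real homology sphere. Moreover $B\wedge B\geqslant\kappa-\sigma>0$, so $B$ is definite. By Proposition \ref{degree}, the path has degree $\pm1$. Finally, $\cR>0$ and $n\geqslant3$ imply $0<2\Ric<k^{TX}$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ambient}]
By \eqref{threshold}, the second fundamental form is definite. So there is a global unit normal $\nu$ whose shape operator $B=\nabla^W\nu$ is positive. Under the identification $V=TW|_X$, the connection $\nabla^B$ is the restriction of the Levi-Civita connection of $W$. Therefore $\sigma(B)\leqslant\sigma$. By the Gauss equation,
\[
\cR\geqslant\min_{i\ne j}\lambda_i\lambda_j-\sigma>\frac n{n-1}\,\sigma .
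\]
Now apply Theorem \ref{intrinsic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
On the universal cover, take $B=\Id/\sqrt2$, $\sigma=\frac12$ and $\kappa=0$. Then $C_B=0$ and $F^B=\cR-\frac12\Id$, so the hypotheses of Proposition \ref{segment} hold. With $\rho=\frac{2n+1}4$, we have $k^{TX}\geqslant n\rho>n^2\sigma$. By \eqref{Wric},
\[
\cW_2\geqslant n-\tfrac32>\sqrt{(n-1)(n-2)}=\gamma_n\sigma .
\]
Thus \eqref{two} holds. The bound \eqref{Wric} also gives $\cW_p>0$ for $1\leqslant p\leqslant\frac{n-1}2$, so $X$ is a real homology sphere. Lastly, $0<2\Ric\leqslant2(n-1)<n\rho\leqslant k^{TX}$. We conclude by Proposition \ref{degree} and Theorem \ref{criterion}.
\end{proof}

\section{Proof of Theorem \ref{forms}: space forms and conformally flat metrics}
A symmetric endomorphism field $P$ is a \emph{Codazzi tensor} if $\dd^\nabla P=0$. The three cases of Theorem \ref{forms} are instances of one intrinsic statement.

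\begin{thm}\label{pairs}
Let $P>0$ and $Q\geqslant0$ be commuting Codazzi tensors on $X$. Suppose that either
\begin{enumerate}
\item[(a)] $\cR=P\wedge P+Q\wedge Q$, or
\item[(b)] $\cR=2P\wedge Q$, and $Q$ has rank at least two at each point.
\end{enumerate}
Then $X$ is area-rigid.
\end{thm}

\begin{proof}[Proof of Theorem \ref{forms}]
Let $B$ be the shape operator. In case (i), apply (a) with $P=\Id$ and $Q=B$. In case (ii), apply (b) with $P=(B+\Id)/\sqrt2$ and $Q=(B-\Id)/\sqrt2$. In case (iii), let $Q=\frac1{n-2}\big(\Ric-\frac{k^{TX}}{2(n-1)}\Id\big)$ be the Schouten tensor. Conformal flatness implies that $Q$ is a Codazzi tensor and that $\cR=2\,\Id\wedge Q$, so (b) applies with $P=\Id$.
\end{proof}

We now prove Theorem \ref{pairs}. Let $\{e_i\}$ be a common orthonormal eigenbasis of $P$ and $Q$, with eigenvalues $p_i$ and $q_i$. Then $e_i\wedge e_j$ is an eigenvector of $\cR$. Its eigenvalue is $p_ip_j+q_iq_j$ in case (a) and $p_iq_j+p_jq_i$ in case (b). In both cases $\cR\geqslant0$ and $0<2\Ric<k^{TX}$. By Theorem \ref{criterion}, we may assume that $X$ is simply connected, and we must find a descending path of nonzero degree.

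The paths will be given as smooth families of Euclidean bundles with connection over $X$ that start at $V$. We identify the members of such a family with $V$ by a smooth family of isometries. This does not affect $N(F)$.

\subsection{The spherical case}
Assume (a). We start with the segment $\nabla^{tP}$, $t\in[0,1]$. Its curvature is $(1-t^2)P\wedge P+Q\wedge Q$, so Lemma \ref{N}(ii) gives
\[
N(F^{tP})\leqslant k^{TX}-2t^2\tr(P\wedge P)<k^{TX}\qquad(t>0).
\]

On $V\oplus\R y$, with $y$ a unit vector, consider the connection $\nabla^0_u+Pu\wedge\nu+Qu\wedge y$. It is flat, because of (a), the Codazzi equations and $[P,Q]=0$. In a parallel frame, $\nu$ and $y$ become maps $X\to\Sp^{n+1}$ with $\dd\nu=P$ and $\dd y=Q$. Moreover,
\[
(V,\nabla^P)=y^*T\Sp^{n+1}.
\]
The map $\nu$ is an immersion with unit normal $y$ and principal curvatures $q_i/p_i\geqslant0$.

We use the theorem of do Carmo and Warner \cite[Theorem 1.1]{dCW}. It states that a closed connected orientable hypersurface of dimension at least two, immersed in the unit sphere with sectional curvature at least one, is either totally geodesic or the boundary of a convex body in an open hemisphere. In the first case $y$ is constant. In the second, an interior point of the body lies on none of the tangent great spheres. In either case there is an $e\in\Sp^{n+1}$ with $\ip{y,e}>0$ on $X$.

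We continue the path with the bundles $y_\tau^*T\Sp^{n+1}$, where
\[
y_\tau=\frac{(1-\tau)y+\tau e}{|(1-\tau)y+\tau e|},\qquad\tau\in[0,1].
\]
The denominator is positive and at least $1-\tau$, so $|\dd y_\tau(e_i)|\leqslant q_i$. The curvature sends $e_i\wedge e_j$ to $\dd y_\tau(e_i)\wedge\dd y_\tau(e_j)$. By Lemma \ref{N}(i),
\[
N(F_\tau)\leqslant2\sum_{i<j}q_iq_j<k^{TX}.
\]
The map $y_1$ is constant, so we have constructed a descending path. Since $\cR>0$ and $P>0$, its degree is $\pm1$ by \eqref{GM} and Proposition \ref{degree}.

\subsection{The Lorentzian case}
Assume (b). Give $TX\oplus\R\ell\oplus\R\ell'$ the Lorentzian metric in which $\ell$ and $\ell'$ are null, orthogonal to $TX$, and satisfy $\ip{\ell,\ell'}=-1$. Define a metric connection by
\[
\widehat\nabla_u\ell=Pu,\qquad\widehat\nabla_u\ell'=-Qu,\qquad
\widehat\nabla_uw=\nabla_uw+\ip{Pu,w}\ell'-\ip{Qu,w}\ell ,
\]
where $w$ is tangent to $X$. It is flat, because of (b), the Codazzi equations and $[P,Q]=0$. In a parallel frame with a suitable time orientation, the bundle becomes $X\times\R^{n+1,1}$, and
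\[
\ell=a\,(x,1),\qquad\ell'=b\,(y,1),\qquad ab\,(1-\ip{x,y})=1,
\]
for smooth maps $x,y:X\to\Sp^n$ and positive functions $a,b$.

Enlarge $\R^{n+1}$ by a constant unit vector $e$ orthogonal to it. For $\tau\in[0,\frac\pi2]$, define null vectors in $\R^{n+2,1}$ by
\[
\ell_\tau=a\,(x\cos\tau+e\sin\tau,\,1),\qquad\ell'_\tau=b\,(y\cos\tau-e\sin\tau,\,1).
\]
They satisfy
\[
m_\tau:=-\ip{\ell_\tau,\ell'_\tau}=\cos^2\tau+2ab\sin^2\tau>0 .
\]
Hence $V_\tau=\{\ell_\tau,\ell'_\tau\}^\perp$ is a Euclidean bundle of rank $n+1$. Let $\pi$ be the orthogonal projection onto $V_\tau$, and give $V_\tau$ the connection $\pi\circ\dd$. Then $V_0$ is $(V,\nabla^0)$ with $\nu=(e,0)$, and $V_{\pi/2}$ is the constant bundle $\R^{n+1}$ with the trivial connection.

A section $w$ of $V_\tau$ satisfies
\[
\dd w=\pi\dd w+m_\tau^{-1}\big(\ip{w,\dd\ell_\tau}\ell'_\tau+\ip{w,\dd\ell'_\tau}\ell_\tau\big).
\]
Applying $\pi\circ\dd$ and using $\dd^2=0$, we find the curvature
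\begin{equation}\label{lorentz}
F_\tau(u\wedge v)=-m_\tau^{-1}\big(\pi\dd\ell_\tau(u)\wedge\pi\dd\ell'_\tau(v)+\pi\dd\ell'_\tau(u)\wedge\pi\dd\ell_\tau(v)\big).
\end{equation}
If $z\perp\ell_\tau$, then $z-\pi z$ is a multiple of $\ell_\tau$, so $\ip{\pi z,\pi z}=\ip{z,z}$. Modulo $\ell_\tau$ we have $\dd\ell_\tau=a\cos\tau\,(\dd x,0)$, and this vector is orthogonal to $\ell_\tau$. Therefore
\[
|\pi\dd\ell_\tau(u)|=a\cos\tau\,|\dd x(u)|=\cos\tau\,|Pu|,
\]
where the second equality follows from the first at $\tau=0$. In the same way, $|\pi\dd\ell'_\tau(u)|=\cos\tau\,|Qu|$. Now \eqref{lorentz} and Lemma \ref{N}(i) give, for $\tau>0$,
\[
N(F_\tau)\leqslant\frac{2\cos^2\tau}{m_\tau}\sum_{i<j}(p_iq_j+q_ip_j)=\frac{\cos^2\tau}{\cos^2\tau+2ab\sin^2\tau}\,k^{TX}<k^{TX}.
\]
So the bundles $V_\tau$ form a descending path.

It remains to find its degree. The unit vector $(e\cos\tau-x\sin\tau,0)$ is orthogonal to $\ell_\tau$, so its projection is a unit section of $V_\tau$. This section is $\nu$ at $\tau=0$ and $-x$ at $\tau=\frac\pi2$. Hence $G$ is homotopic to $-x$, up to a constant orthogonal map. Since $a|\dd x(u)|=|Pu|$ and $P>0$, the map $x$ is a local diffeomorphism from $X$ to $\Sp^n$, and thus a diffeomorphism. The degree is $\pm1$, and Theorem \ref{pairs} is proved. \qed

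\section{Proof of Theorem \ref{products}: products}
We combine the paths constructed above with the family index argument of \cite{FSS,LZ}. Let $Z=Y\times X_1\times\dots\times X_m$, and let $f:M\to Z$ be as in the definition of area-rigidity. After passing to finite covers, each $X_i$ is simply connected and carries a descending path of degree $\pm1$. Until the last step, we use only that the \emph{components} of $f$ are $(1,\Lambda^2)$-contracting. Multiplying $f$ by the identity of the round $\Sp^3$ if necessary, we may therefore assume that $\dim M$ is even.

Extend the path of $X_i$ to $[-1,1]$ as in Section 3.1, and glue its two ends by the gauge transformation $g\circ G_i$. This gives a bundle $\mathcal E_i$ over $X_i\times\Sp^1$, with a connection on each slice $X_i\times\{t_i\}$. The Chern character of $\mathcal E_i$ is its rank plus a nonzero class of top degree.

Twist the Dirac operator of $M$ by the pull-backs of $S^\pm(TY)\otimes\mathcal E_1\otimes\dots\otimes\mathcal E_m$. We obtain two families parametrized by the torus $\mathbb T^m$; if $Y$ is a point, the second is zero. By the family index theorem \cite[Corollary III.15.5]{LM}, the difference of the Chern characters of their index bundles integrates over $\mathbb T^m$ to a nonzero multiple of $\chi(Y)\deg(f)$. So there is a nonzero harmonic spinor $\psi$ at some parameter $(t_1,\dots,t_m)$.

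The twisting term in the Lichnerowicz formula is the sum of the terms $\cK$ of the factors. The norm of each is at most the scalar curvature of that factor. For $Y$ this follows from Lemma \ref{N}(ii), whose proof does not depend on the parity of the dimension. For $X_i$ the inequality is strict when $t_i\neq0$. Hence all $t_i$ vanish and $\psi$ is parallel. As in Section 3.3, the equality \eqref{equality} then holds for each factor, with $T$ the differential of the corresponding component of $f$.

Discard the auxiliary sphere and add these equalities. The result is \eqref{equality} for the curvature operator of $Z$ and $T=\dd f$. We have $0<2\Ric<k^{TZ}$, because $2\Ric\leqslant k^{TY}$ on $Y$, $2\Ric<k^{TX_i}$ on $X_i$, and $m\geqslant1$. Since $f$ itself is $(1,\Lambda^2)$-contracting, Lemma \ref{rigid} shows that it is a local isometry, and hence a Riemannian covering. \qed

\end{document}
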